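\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\cphi}{\widetilde{\phi}}
\newcommand{\cn}{\widetilde{\nabla}}
\newcommand{\cP}{\widetilde{P}_\phi}
\newcommand{\cF}{\widetilde{F}_\phi}
\newcommand{\cL}{\widetilde{\Delta}_\phi}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\title{Exact weighted ambient metrics for manifolds with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{ambient metric; manifold with density; Ricci flow; unique continuation; real-analyticity}
\subjclass[2020]{Primary 53C18; Secondary 53E20, 53C50, 35B60}

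\begin{abstract}
Khaitan's weighted ambient metric solves its defining equations, and is unique, only to infinite order. We determine when these equations can be solved exactly. An exact solution always exists on one side of the initial hypersurface, and it is unique if and only if the manifold is compact. No normal form is assumed. Over a compact manifold, an exact two-sided solution is also unique, and exists if and only if the formal series converges. We find the optimal growth rate of this series for real-analytic data, and show that it can diverge. Nevertheless, an exact two-sided solution exists near a point if and only if the metric is real-analytic there. This includes a converse to the local form of Bando's theorem for the Ricci flow.
\end{abstract}
\maketitle

\section{Introduction}
The Fefferman--Graham ambient metric~\cite{FG} of a conformal manifold is defined by a formal power series. For real-analytic data in odd dimensions the series converges, and its sum is a Ricci flat metric.

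A \emph{manifold with density} $(M^n,g,\phi,\lambda)$ consists of a Riemannian manifold, a measure $e^{-\phi}\mathrm{dvol}_g$ and a real parameter $\lambda$. Following work with Case~\cite{CK}, Khaitan~\cite[Theorem 1.1]{Kh} proved that such a space has a weighted ambient metric. Both the equations and the uniqueness statement in that theorem hold modulo terms that vanish to infinite order along a hypersurface.

In this paper, we determine when these error terms can be removed.

We first fix notation. Throughout, $M$ is connected, has no boundary, and has dimension $n\geq2$. Set
\[
P_\phi=\Ric+\nabla^2\phi-\lambda g,\qquad F_\phi=\Delta\phi-|\nabla\phi|^2+2\lambda\phi-n\lambda .
\]
Let $\mG=\bR\times M$, with coordinate $v$ on $\bR$, and let $K=\partial_v$. We consider Lorentzian metrics $\cg$ with Killing field $K$, and functions $\cphi$, which are defined near $\mG=\{u=0\}$ in $\mG\times\bR$ and induce $(g,\phi-v)$ on $\mG$. A weighted ambient space in the sense of \cite{Kh} satisfies $\cP,\cF=O(u^\infty)$, where these invariants are computed in dimension $n+2$. We call it \emph{exact} if
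\[
\cP=0,\qquad\cF=0 .
\]
Besides \emph{two-sided} spaces, we consider \emph{forward} and \emph{backward} half-spaces, defined for $u\leq0$ and $u\geq0$ respectively. Equivalence means isomorphism near $\mG$, with no error term. Precise definitions are in Section~\ref{sec:ambient}.

Let $g(t)$ be a Ricci flow with $g(0)=g$. Using the representative $\phi=0$ of the weighted conformal class, we define its \emph{lift} by
\begin{equation}\label{lift}
\begin{gathered}
\cg=2\,du\,dv+w^2g(t)+w^{-4}R_{g(t)}\,du^2,\qquad \cphi=-wv,\\
w=1-\lambda u,\qquad t=-\int_0^u(1-\lambda s)^{-3}ds .
\end{gathered}
\end{equation}
Our main result is the exact form of Khaitan's theorem.

\begin{theorem}\label{main}
Every weighted conformal class $(M^n,g,[\phi],\lambda)$ has an exact forward ambient half-space. It is unique up to equivalence if and only if $M$ is compact. More precisely:
\begin{enumerate}
\item if $M$ is compact, then every exact forward, backward or two-sided ambient space is equivalent to a lift \eqref{lift}, and there is at most one of each kind;
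\item if $M$ is not compact, then there are uncountably many inequivalent exact forward half-spaces.
\end{enumerate}
\end{theorem}

The passage from a Ricci flow to a Lorentzian soliton with a parallel null vector is known. In the steady case it goes back to Tseytlin~\cite{Ts} (see also \cite{ALS}), and \eqref{lift} is a variant of \cite[Theorem 1.7]{Kh}. Ricci flows defined near $M\times\{0\}$, for arbitrary $M$, were constructed by Hochard~\cite{Ho}. The main point of Theorem~\ref{main} is that there are no other solutions when $M$ is compact. Call an ambient space \emph{straight} if $\cn K=0$ near $\mG$. For exact spaces this is equivalent to admitting the normal form
\begin{equation}\label{normal}
\cg=2\,du\,dv+g_u,\qquad\cphi=\phi_u-v+\lambda uv .
\end{equation}

\begin{theorem}\label{straight}
\leavevmode
\begin{enumerate}
\item If $M$ is compact, or if $\lambda\neq0$, then every exact ambient space or half-space is straight.
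\item For $\lambda=0$, the flat manifold $(1,\infty)\times\bR^{n-1}$ has an exact two-sided ambient space in which $\cg(K,K)>0$ for $u<0$. In particular, it is not straight.
\end{enumerate}
\end{theorem}

It is stated in \cite[Theorem 1.8]{Kh} that every exact half-space has a normal form. The argument there starts from a metric for which $\cg(K,K)$ and $\cg(K,\partial_i)$ vanish identically, whereas the formal theory gives this only to infinite order. Part (i) supplies this step, and part (ii) shows that it requires a hypothesis. When $\lambda=0$, part (i) is a unique continuation theorem from a degenerate Killing horizon. Zhou~\cite{Zh} recently proved such a theorem for Einstein metrics, under a condition which forces $\cg(K,K)\geq cu^2$. That condition never holds here. We show instead that $\cn K$ satisfies a parabolic inequality.

Two-sided solutions need not exist. We call the Taylor series in $u$ of the formal solution \eqref{normal} with $(g_0,\phi_0)=(g,\phi)$ the \emph{ambient series} of $(g,\phi)$.

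\begin{theorem}\label{twosided}
For compact $M$, the following are equivalent:
\begin{enumerate}
\item there is an exact two-sided ambient space;
\item there is an exact backward ambient half-space;
\item $g=g(0)$ for a Ricci flow on $M\times(-\epsilon,0]$, for some $\epsilon>0$;
\item the ambient series of $(g,0)$ converges in $C^\infty(M)$ for small $|u|$;
\item the same holds for the ambient series of $(g,\phi)$, for some $\phi$.
\end{enumerate}
\end{theorem}

In contrast with the Fefferman--Graham theory, real-analyticity of the data does not imply convergence.

\begin{theorem}\label{growth}
Let $M$ be compact and let $(g,\phi)$ be real-analytic. Then at $u=0$,
\[
|\partial_u^kg_u|+|\partial_u^k\phi_u|\leq C^{k+1}(2k)!\qquad(k\geq0).
\]
This rate is optimal. Given $p\in M$, there are real-analytic metrics $e^{2\sigma}g$, arbitrarily close to $g$ in $C^\infty$, such that the ambient series of $(e^{2\sigma}g,\phi)$ satisfies $|\tr\partial_u^kg_u|(p)\geq\epsilon^k(2k)!$ for some $\epsilon>0$ and all $k\geq2$.
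\end{theorem}

Taking $\phi=0$, we see that every compact manifold carries a dense set of real-analytic metrics with no exact two-sided ambient space. For real-analytic metrics, however, the obstruction is purely global.

\begin{theorem}\label{local}
For any $(M^n,g,[\phi],\lambda)$ and $p\in M$, the following are equivalent:
\begin{enumerate}
\item some neighborhood of $p$ has an exact two-sided ambient space;
\item some neighborhood of $p$ has an exact backward ambient half-space;
\item $g$ is real-analytic in some chart about $p$;
\item on some neighborhood $\Omega$ of $p$, $g=g(0)$ for a Ricci flow on $\Omega\times(-\epsilon,\epsilon)$.
\end{enumerate}
\end{theorem}

The implication (iv)$\Rightarrow$(iii) is Kotschwar's local version~\cite{Ko13} of Bando's theorem~\cite{Ba}. For its converse we follow the strategy used for one-dimensional heat equations by Martin, Rosier and Rouchon~\cite{MRR} and by Laurent and Rosier~\cite{LR}. The implication (ii)$\Rightarrow$(iii) needs a separate argument, because a local ambient space need not be straight.

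The paper is arranged as follows. Section~\ref{sec:background} collects known facts. In Section~\ref{sec:ambient}, we define exact ambient spaces and classify the straight ones. We prove Theorem~\ref{straight}(i) in Section~\ref{sec:straight}, Theorems~\ref{main} and~\ref{twosided} in Section~\ref{sec:existence}, Theorem~\ref{growth} in Section~\ref{sec:formal}, and Theorem~\ref{local} in Section~\ref{sec:local}. Section~\ref{sec:example} contains the example of Theorem~\ref{straight}(ii).

\section{Background}\label{sec:background}
In this section, we recall the results that we use without proof. Write $\delta_\phi T=\operatorname{div}T-T(\nabla\phi,\cdot)$ and $\Delta_\phi=\Delta-\nabla_{\nabla\phi}$. In any signature, the weighted Bianchi identity reads
\begin{equation}\label{bianchi}
2\delta_\phi P_\phi=d(\tr P_\phi+F_\phi).
\end{equation}
For a metric $U$ in a coordinate chart, let $\Gamma$ be the vector field with components $U^{ab}\Gamma_{ab}^c$. The \emph{Ricci--DeTurck operator}~\cite{DT} is
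\begin{equation}\label{deturck}
\mathcal R(U):=-2\Ric(U)+L_\Gamma U=U^{ab}\partial_a\partial_bU+Q(U,\partial U),
\end{equation}
where $Q$ is rational in $U$ and quadratic in $\partial U$. A solution of $\partial_tU=\mathcal R(U)$ becomes a Ricci flow after pulling back by the flow of $-\Gamma$. Conversely, in coordinates $y^i$ that satisfy $\partial_ty^i=\Delta_{g(t)}y^i$, the tensor $\partial_tg+2\Ric$ has components $\partial_tU-\mathcal R(U)$.

\begin{theorem}\label{known}
Let $N$ be a compact manifold without boundary.
\begin{enumerate}
\item Every metric on $N$ is the initial value of a unique Ricci flow for a short time. If this flow exists on $[0,T]$, then so do the flows of all $C^\infty$-nearby metrics, and they depend continuously on the initial value in $C^\infty(N\times[0,T])$~\cite{Ha,DT}.
\item Two Ricci flows on $N\times[0,T]$ which agree at time $T$ are equal~\cite{Ko10}.
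\item If $g(t)$ is a Ricci flow on $N\times[0,T]$ and $0<t_0<T$, then in $g(t_0)$-normal coordinates it is real-analytic in $(x,t)$ near $t=t_0$~\cite{Ba,Ko15}.
\end{enumerate}
\end{theorem}

We also use the fact that two complete connected real-analytic Riemannian manifolds with isometric nonempty open subsets have isometric universal covers~\cite[Chapter VI, Corollary 6.4]{KN}.

\section{Exact weighted ambient metric}\label{sec:ambient}
In this section, we define exact ambient spaces, and identify the straight ones with Ricci flows.

The weighted conformal class $[\phi]$ consists of all smooth functions on $M$. We equip $\mG$ with the pullback $\boldsymbol g$ of $g$ and the function $\boldsymbol\phi=\phi-v$. Replacing $\phi$ by $\phi+\omega$ amounts to replacing the coordinate $v$ by $v+\omega$, so $(\mG,\boldsymbol g,\boldsymbol\phi,K)$ is independent of the representative.

\begin{definition}\label{def}
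Let $I$ be $\bR$, $(-\infty,0]$ or $[0,\infty)$. An \emph{exact ambient space} (two-sided, forward or backward, respectively) consists of a neighborhood $\mathcal U$ of $M\times\{0\}$ in $M\times I$, together with a smooth Lorentzian metric $\cg$ and a smooth function $\cphi$ on $\bR\times\mathcal U\subset\mG\times I$, such that
\begin{enumerate}
\item $L_K\cg=0$;
\item $(\cg,\cphi)$ pulls back to $(\boldsymbol g,\boldsymbol\phi)$ on $\mG$, and $\cg(K,\partial_u)>0$ there; and
\item $\cP=0$ and $\cF=0$.
\end{enumerate}
Two such spaces are \emph{equivalent} if there is a diffeomorphism between $K$-invariant neighborhoods of $\mG$ which fixes $\mG$ pointwise, preserves $K$, and carries one pair $(\cg,\cphi)$ to the other.
\end{definition}

Nondegeneracy forces $\cg(K,\partial_u)\ne0$ on $\mG$, so the sign in (ii) only labels the two sides. In \cite{Kh} it is also required that $K\cphi=\lambda u-1$ and that $\cn_KK=O(u)$. We assume neither. We shrink $\mathcal U$ without comment, and primes denote $u$-derivatives.

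Fix a representative $\phi$. Along $\mG$ there is a unique null vector field that is orthogonal to the level sets of $v$ in $\mG$ and has inner product $1$ with $K$. Taking its geodesics as the $u$-lines gives Gaussian null coordinates (cf.\ \cite[Proposition 2.8]{FG} and \cite[Section 3]{Kh}). Thus, up to equivalence,
\begin{equation}\label{gauss}
\cg=2\,du\,dv+a\,dv^2+2b_i\,dx^i\,dv+g_u,\qquad a|_{u=0}=0,\quad b|_{u=0}=0,
\end{equation}
with coefficients independent of $v$.

\begin{lemma}\label{homog}
In an exact ambient space, $w:=-K\cphi$ satisfies $\cn^2w=0$ and $\cn w=-\lambda K$. Hence the space is straight if $\lambda\neq0$, and $K\cphi=-1$ if $\lambda=0$.
\end{lemma}
\begin{proof}
Applying $L_K$ to $\cP=0$ gives $\cn^2w=0$. Applying $K$ to $\cF=0$ then gives $\langle\cn\cphi,\cn w\rangle=\lambda w$. On $\mG$ we have $w=1$, so $\cn w$ is a multiple of the normal $K$ there, and the last identity shows that the multiple is $-\lambda$. Therefore $\cn w+\lambda K$ is a Killing field vanishing on a hypersurface. Its covariant derivative there is a skew form whose kernel contains a hyperplane, and so is zero. Hence the field vanishes identically.
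\end{proof}

If the space is straight, then $K^\flat=du+a\,dv+b$ is closed, so $a=0$ and $b=0$. By Lemma~\ref{homog}, $w=1-\lambda u$, and we obtain \eqref{normal}.

\begin{lemma}\label{equations}
Let $\cg=2\,du\,dv+g_u+H\,du^2$ and $\cphi=\phi_u-wv$, where $w=1-\lambda u>0$ and $H=H(x,u)$. Then $K$ is parallel, and
\begin{equation}\label{Pij}
(\cP)_{ij}=(P_\phi)_{ij}-\tfrac w2g'_{ij},
\end{equation}
where $P_\phi$ is computed from $(g_u,\phi_u)$. Moreover, $\cP=0$ and $\cF=0$ if and only if
\begin{equation}\label{system}
\begin{aligned}
wg_u'&=2(\Ric_{g_u}+\nabla^2\phi_u-\lambda g_u),\\
2w\phi_u'+w^2H&=R_{g_u}+|\nabla\phi_u|^2-2\lambda\phi_u .
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The Killing field $K$ is parallel because $K^\flat=du$ is closed. We have $\widetilde\Gamma_{ij}^k=\Gamma_{ij}^k$, $\widetilde\Gamma^v_{ij}=-\frac12g_{ij}'$ and $\widetilde\Gamma^u_{IJ}=0$. Since the curvature tensor annihilates $K$ and $\cg^{uu}=0$, the Gauss equation gives $\widetilde\Ric_{ij}=\Ric_{ij}$. This proves \eqref{Pij}. Also $\cP(K,\cdot)=d(K\cphi)-\lambda\,du=0$. Next,
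\[
\widetilde\Delta\cphi=\Delta\phi_u+2\lambda-\tfrac w2\tr g_u',\qquad
|\cn\cphi|^2=|\nabla\phi_u|^2-2w(\phi_u'+\lambda v)-w^2H,
\]
so that $\cF=F_\phi-\frac w2\tr g_u'+2w\phi_u'+w^2H$. Thus \eqref{system} is equivalent to the vanishing of $(\cP)_{ij}$ and $\cF$.

Assume \eqref{system}. Then $\cP=du\otimes\beta+\beta\otimes du$ for a one-form $\beta$ with $\beta(K)=0$. As $L_K\cP=\lambda\cn^2u=0$, we have $\cn_K\beta=L_K\beta=0$. Since $\tr\cP=0$ and $\widetilde\delta_\phi du=w$, identity \eqref{bianchi} becomes $w\beta+(\widetilde\delta_\phi\beta)du=0$. Hence $\beta=\psi\,du$ with $K\psi=0$, and the same identity gives $2w\psi=0$.
\end{proof}

The ambient series is the unique formal solution of \eqref{system} with $H=0$ and initial value $(g,\phi)$.

\begin{lemma}\label{bijection}
The lift \eqref{lift} is a bijection from germs along $M\times\{0\}$ of Ricci flows with $g(0)=g$ to equivalence classes of straight exact ambient spaces. Flows defined for $t\geq0$, for $t\leq0$, and for both signs correspond to forward, backward, and two-sided spaces respectively.
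\end{lemma}
\begin{proof}
Put $\phi_u=0$ and $g_u=w^2g(t)$. Since $dt/du=-w^{-3}$, the system \eqref{system} becomes $\partial_tg=-2\Ric$ and $H=w^{-4}R_{g(t)}$. So lifts are exact and straight.

Conversely, write a straight exact space in the form \eqref{normal} with $\phi_0=0$, and set $\hat v=-\cphi/w$. Then $\hat v=v$ on $\mG$ and $K\hat v=1$. The field $\cn\hat v$ commutes with $K$ and satisfies $du(\cn\hat v)=1$. Hence the projection $\mG\to M$ extends uniquely to a map $\hat x$ that is constant along $K$ and $\cn\hat v$. In the coordinates $(\hat v,\hat x,u)$ we have $\cg^{uu}=\cg^{ui}=\cg^{vi}=0$ and $\cg^{uv}=1$. So the space has the form in Lemma~\ref{equations} with $\phi_u=0$, and is a lift.

Finally, an equivalence between two lifts preserves $K^\flat=du$, and hence $u$. It preserves $\cphi$, and hence $v$. It preserves $K$ and $\cn v$, and hence $x$. So it is the identity near $\mG$.
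\end{proof}

\section{Straightness}\label{sec:straight}
In this section, we prove Theorem~\ref{straight}(i). By Lemma~\ref{homog}, we may assume that $\lambda=0$ and $\cphi=\phi_u-v$. We use the coordinates \eqref{gauss}, in which
\begin{equation}\label{inverse}
\cg^{uv}=1,\quad\cg^{vv}=\cg^{vi}=0,\quad\cg^{ij}=g_u^{ij},\quad\cg^{ui}=-b^i,\quad\cg^{uu}=|b|^2-a .
\end{equation}
Consider the two-form $A=\cn K^\flat=\frac12dK^\flat$. Its components are
\begin{equation}\label{A}
2A_{uv}=a',\quad2A_{ui}=b_i',\quad2A_{iv}=\partial_ia,\quad2A_{ij}=\partial_ib_j-\partial_jb_i .
\end{equation}
Let $\{X_\alpha\}$ consist of $\partial_v$, $\partial_u$ and finitely many vector fields spanning $TM$. Set
\[
f=\big(A(X_\alpha,X_\beta)\big)_{\alpha,\beta},\qquad q=(a,b,\nabla^gb),\qquad Lf=\operatorname{div}_g(g_u^{-1}df).
\]
Here $f$ is a vector-valued function on $\mathcal U$, and $df$ is its differential along $M$. Norms are taken with respect to fixed $K$-invariant Riemannian metrics.

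\begin{lemma}\label{parabolic}
For any $M$, both $f$ and $q$ vanish at $u=0$. On compact subsets of $\mathcal U$,
\begin{equation}\label{ineq}
|f'+Lf|+|q'|\leq C(|f|+|df|+|q|).
\end{equation}
\end{lemma}
\begin{proof}
Since $K$ is Killing and $K\cphi$ is constant,
\[
\cn^IA_{IJ}=-\widetilde\Ric_{JI}K^I=K^I\cn_J\cn_I\cphi=A_{IJ}\cn^I\cphi .
\]
That is, $\widetilde\delta_\phi A=0$. Equivalently, $\partial_I(\rho A^{IJ})=0$, where $\rho=e^{v-\phi_u}(\det g_u)^{1/2}$. As $\partial_v\rho=\rho$, the cases $J=u$ and $J=i$ read
\[
\rho A^{vu}+\partial_i(\rho A^{iu})=0,\qquad\rho A^{vi}+\partial_j(\rho A^{ji})+\partial_u(\rho A^{ui})=0 .
\]
At $u=0$ we have $A^{iu}=A^{ji}=0$, $2A^{vu}=a'$ and $2A^{vi}=g^{ij}b_j'$. The first equation therefore gives $a=O(u^2)$. Consequently $A_{vj}$ and $\cg^{uu}$ are $O(u^2)$, while $A_{vu}$, $A_{kj}$ and $b$ are $O(u)$. Hence
\[
A^{ui}=g_u^{ij}A(\partial_v-b^k\partial_k+\cg^{uu}\partial_u,\ \partial_j-b_j\partial_u)=O(u^2).
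\]
The second equation now gives $b'=0$ at $u=0$. This proves the first assertion.

The bound for $q'$ follows from \eqref{A}. Since $dA=0$ and $\widetilde\delta_\phi A=0$, the weighted Weitzenb\"ock formula gives $|\cL A|\leq C|A|$. For $X=X_\alpha\otimes X_\beta$,
\[
\cL(A(X))=(\cL A)(X)+2\cg^{IJ}(\cn_IA)(\cn_JX)+A(\cL X).
\]
Both $A$ and $X$ are $K$-invariant, so $\cn_vA$ and $\cn_vX$ are $O(|A|)$. Also $\cn_iA=O(|f|+|df|)$, and $\cg^{ui},\cg^{uu}=O(|q|)$. All other factors are bounded, because the solution is smooth. By \eqref{inverse}, $|\cL f|\leq C(|f|+|df|+|q|)$.

On the other hand, $f$ is independent of $v$, so
\begin{align*}
\cL f={}&f'+\rho^{-1}\partial_i(\rho g_u^{ij}\partial_jf)\\
&+\rho^{-1}\big[\partial_u(\rho\cg^{uu}f')-\partial_u(\rho b^i\partial_if)-\partial_i(\rho b^if')\big].
\end{align*}
The first line is $f'+Lf+O(|df|)$. In the second line we regard the derivatives of $f$ as bounded coefficients. That line is then $O(|q|+|a'|+|b'|)=O(|q|+|f|)$.
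\end{proof}

Thus the term $a f''$, which has no sign, does not affect the type of the system. Coupled systems like \eqref{ineq} were used by Alexakis~\cite{Al} and Kotschwar~\cite{Ko10}. We finish with the logarithmic convexity argument of \cite{AN,Ko16}.

\begin{proof}[Proof of Theorem~\ref{straight}(i)]
Let $M$ be compact, and work in $L^2(M,\mathrm{dvol}_g)$ for small $|u|$. Put
\[
Z=(f,q),\qquad SZ=(-Lf,0),\qquad E=\|Z\|^2,\qquad D=\langle SZ,Z\rangle=\int_M|df|^2_{g_u}.
\]
By Lemma~\ref{parabolic}, $E(0)=0$ and $Z'=SZ+r$, with $\|r\|^2\leq C(D+E)$. From $E'=2D+2\langle r,Z\rangle$ we get
\begin{equation}\label{energy}
-CE\leq E'\leq C(D+E).
\end{equation}
The first inequality gives $E=0$ for $u\leq0$.

Suppose that $E(u_1)>0$ for some $u_1>0$, and let $u_0\geq0$ be the last zero of $E$ before $u_1$. With $Z_1=SZ+r/2$, we have
\begin{align*}
D'&\geq2\langle SZ,Z'\rangle-CD=2\|Z_1\|^2-\tfrac12\|r\|^2-CD,\\
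DE'&=2\langle Z_1,Z\rangle^2-\tfrac12\langle r,Z\rangle^2\leq2\|Z_1\|^2E .
\end{align*}
Hence $(D/E)'\geq-C(D/E+1)$ on $(u_0,u_1]$, and so $D/E$ is bounded there. By \eqref{energy}, $(\log E)'$ is bounded, which contradicts $E(u_0)=0$. Thus $A=0$ near $\mG$.
\end{proof}

\section{Existence and uniqueness}\label{sec:existence}
In this section, we prove Theorems~\ref{main} and~\ref{twosided}. For noncompact $M$ we restart the flow on a shrinking family of domains, as in the partial flows of Hochard~\cite{Ho} and the pyramid flows of McLeod and Topping~\cite{MT}, who also remark that their flows are not unique.

\begin{lemma}\label{many}
If $M$ is not compact, then there are uncountably many germs along $M\times\{0\}$ of Ricci flows, defined for $t\geq0$, with $g(0)=g$.
\end{lemma}
\begin{proof}
Given a countable set of such germs, we construct one outside it. List the set as $g^1,g^2,\dots$, with each element repeated infinitely often. If the set is empty, omit the conditions involving $g^k$ below. Exhaust $M$ by connected open sets $\Omega_1\Subset\Omega_2\Subset\cdots$.

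\emph{Step 1.} By doubling a compact domain, embed $(\Omega_{k+2},g)$ isometrically as a non-dense open subset of a compact connected manifold $(N_k,h_k)$. We claim that $h_k$ can be chosen so that its Ricci flow differs from $g^k$ somewhere in $\Omega_1\times(0,\delta)$, for every small $\delta>0$. By changing the metric in a ball outside $\overline\Omega_{k+2}$, we obtain two candidates with different values of $\max R$. If both failed, their flows would agree on $\Omega_1$ for all small $t>0$. These time slices are real-analytic, so they would have isometric universal covers, and hence the same $\max R$. Letting $t\to0$ gives a contradiction.

\emph{Step 2.} Choose $\chi_k\in C_c^\infty(\Omega_{k+2};[0,1])$ equal to $1$ on $\Omega_{k+1}$. For a metric $h$ on $N_{k+1}$, let $\Pi_kh=\chi_kh+(1-\chi_k)h_k$. This is a metric on $N_k$, and $\Pi_kh_{k+1}=h_k$.

Given $t_1>\dots>t_k>0$, define $G_k$ as follows. Run the Ricci flow from $h_k$ on $[0,t_k]$, apply $\Pi_{k-1}$, run the flow on $N_{k-1}$ during $[t_k,t_{k-1}]$, and continue in this way until time $t_1$. Suppose that all these flows exist. For $j\leq k$, the restarts up to time $t_j$ do not alter the metric on $\Omega_{j+1}$, and the equation expresses time derivatives through spatial ones. So $G_k$ is a smooth Ricci flow on $D_j:=\overline\Omega_j\times[0,t_j]$. By Theorem~\ref{known}(i), $G_{k+1}$ is defined when $t_{k+1}$ is small, and $G_{k+1}\to G_k$ in $C^\infty(D_j)$ for each $j\leq k$ as $t_{k+1}\to0$.

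\emph{Step 3.} Start with a small $t_1$. Having chosen $t_k$, use Step 1 to choose $z_k\in\Omega_1\times(0,t_k)$ and $0<\epsilon_k\leq\epsilon_{k-1}$ with $|G_k-g^k|(z_k)>\epsilon_k$; here $\epsilon_0=1$. Then choose $t_{k+1}<t_k/2$ so that
\[
\|G_{k+1}-G_k\|_{C^k(D_j)}\leq2^{-k}\epsilon_k\qquad(j\leq k).
\]
The $G_k$ converge smoothly on each $D_j$. The limit $G$ has $G(0)=g$, so it is positive definite, and is a Ricci flow, near $M\times\{0\}$. Since $|G-G_k|(z_k)\leq\epsilon_k$, we have $G(z_k)\neq g^k(z_k)$. Every neighborhood of $M\times\{0\}$ contains all but finitely many $z_k$. Hence the germ of $G$ is not in the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $M$ is compact, Theorem~\ref{straight}(i) and Lemma~\ref{bijection} identify exact ambient spaces with germs of Ricci flows. Forward existence, and uniqueness on either side, follow from Theorem~\ref{known}(i) and (ii). If $M$ is not compact, combine Lemmas~\ref{bijection} and~\ref{many}.
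\end{proof}

\begin{proof}[Proof of Theorem~\ref{twosided}]
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(v) are trivial, and (ii)$\Rightarrow$(iii) follows from Theorem~\ref{main}.

Assume (iii), and continue the flow past $t=0$. By Theorem~\ref{known}(iii), its lift is real-analytic near $\mG$, and so is the change to Gaussian null coordinates for $\phi=0$. The resulting solution $(g_u,\phi_u)$ of \eqref{system} with $H=0$ is real-analytic near the compact set $M\times\{0\}$. This gives (iv).

Assume (v), and substitute the sum of the series into \eqref{system} with $H=0$. The error is real-analytic in $u$ and vanishes to infinite order, so it is zero. Lemma~\ref{equations} gives (i).
\end{proof}

\section{Formal theory}\label{sec:formal}
In this section, we prove Theorem~\ref{growth}. We say that a formal power series $U$ in $(t,x^1,\dots,x^n)$ is \emph{$C$-bounded} if
\[
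|\partial_t^k\partial_x^\alpha U(0)|\leq C^{1+k+|\alpha|}(2k)!\,\alpha!\qquad\text{for all }k,\alpha .
\]
Let $\mathcal D$ be $\partial_t$ or $\partial_n^2$. Let $JU$ be the list $(U,\partial_iU,\partial_i\partial_jU,\partial_tU)$ with the entry $\mathcal DU$ omitted. We need the following Gevrey form of the method of majorants.

\begin{lemma}\label{majorant}
Let $U^0$ be a vector-valued $C_0$-bounded series with $\mathcal DU^0=0$. Let $G$ be holomorphic and bounded by $C_0$ on the polydisc of radius $1/C_0$ about $JU^0(0)$. Then $\mathcal DU=G(JU)$ has a unique formal solution such that $U-U^0$ is divisible by $t$ if $\mathcal D=\partial_t$, and by $(x^n)^2$ if $\mathcal D=\partial_n^2$. This solution is $C_1$-bounded, where $C_1$ depends only on $C_0$ and the dimensions.
\end{lemma}
\begin{proof}
Put $V=U-U^0$, so that $JV(0)=0$. The equation determines $V$ recursively in powers of $t$, respectively $x^n$. Define
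\[
\mathcal B\Big(\sum c_{k\alpha}\frac{t^k}{k!}x^\alpha\Big)=\sum|c_{k\alpha}|\frac{s^{2k}}{(2k)!}x^\alpha,
\]
and write $\ll$ for coefficientwise domination. Then $\mathcal B\partial_i=\partial_i\mathcal B$ and $\mathcal B\partial_t=\partial_s^2\mathcal B$. Since $\binom kj\leq\binom{2k}{2j}$, we also have $\mathcal B(f_1f_2)\ll\mathcal Bf_1\,\mathcal Bf_2$.

Choose convergent majorants $\widehat G$ of $G(JU^0(0)+\cdot)$ and $\widehat U$ of $\mathcal B(JU^0-JU^0(0))$, depending only on $C_0$ and the dimensions, with $\widehat U(0)=0$. Let $\widehat{\mathcal D}$ and $\widehat J$ be obtained by replacing $\partial_t$ by $\partial_s^2$. Then
\[
\widehat{\mathcal D}\mathcal BV\ll\widehat G(\widehat U+\widehat J\mathcal BV).
\]
In both cases, $\widehat{\mathcal D}W=\widehat G(\widehat U+\widehat JW)$ is a second-order system in Cauchy--Kovalevskaya form. Its solution $W$ with zero Cauchy data converges. Induction on the power of $s$, respectively $x^n$, gives $\mathcal BV\ll W$.
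\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
For the upper bound, apply Lemma~\ref{majorant} with $\mathcal D=\partial_u$ to \eqref{system} with $H=0$, treating $w$ as an extra unknown with $w'=-\lambda$. The constants are uniform on $M$ by compactness.

For the lower bound, give each spatial derivative weight $1$, and give $\lambda$ weight $2$. By induction from \eqref{system}, $\partial_u^k(g_u,\phi_u)|_{u=0}$ is a homogeneous polynomial of weight $2k$ in $\lambda$, $g^{-1}$ and the coordinate jets of $g$ and $\phi$. An undifferentiated $\phi$ occurs only in monomials containing $\lambda$. Hence $T_k:=\tr\partial_u^kg_u|_{u=0}(p)$ depends on the metric only through its $2k$-jet. The derivatives of order $2k$ occur linearly, with coefficients depending only on $g(p)$.

We compute these coefficients by linearizing at a flat metric, with $\phi=0$ and $\lambda=0$. Denoting variations by dots, \eqref{system} gives
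\[
\tr\dot g'=2\dot R+2\Delta\dot\phi,\qquad2\dot\phi'=\dot R,\qquad\dot R'=-\Delta\dot R .
\]
Thus $\dot T_k=(-\Delta)^{k-1}\dot R$ for $k\geq2$. If $\dot g=2\sigma g$ at $u=0$, this equals $2(n-1)(-\Delta)^k\sigma$.

Choose a real-analytic function $\ell$ on $M$ with $\ell(p)=0$ and $|d\ell|(p)=1$, for example an affine function of a suitable eigenfunction of $\Delta_g$. Set
\[
\sigma=\sum_{k\geq2}\pm\epsilon^k\ell^{2k}.
\]
For small $\epsilon$ and any signs, $\sigma$ is real-analytic, and it tends to $0$ in $C^\infty$ with $\epsilon$. For the metric $e^{2\sigma}g$, the $k$-th term of $\sigma$ changes $T_k$ by $\pm2(n-1)(-\epsilon)^k(2k)!$, and later terms do not affect $T_k$. So the signs can be chosen successively to give $|T_k|\geq\epsilon^k(2k)!$.
\end{proof}

\section{Local theory}\label{sec:local}
In this section, we prove Theorem~\ref{local}.

\subsection{Real-analytic metrics flow backward}
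We use the Borel--Ritt theorem in the Gevrey class of order two. It states that if $a_k$ lie in a Banach space and $\|a_k\|\leq C^{k+1}(2k)!$, then there is a smooth function $F$ on $\bR$ with $F^{(k)}(0)=a_k$ and $\sup\|F^{(k)}\|\leq C_1^{k+1}(2k)!$.

We recall the construction. Let $\beta(\zeta)=\sum a_k\zeta^k/k!^2$ for $|\zeta|\leq1/(8C)$, and $\beta=0$ elsewhere. For $\operatorname{Re}t>0$ put $F(t)=t^{-1}\int_0^\infty\beta(\zeta)e^{-\zeta/t}d\zeta$. Then
\[
\Big\|F(t)-\sum_{k<m}a_k\frac{t^k}{k!}\Big\|\leq C_2^{m+1}m!\,|t|^m\qquad(|\arg t|\leq\pi/6).
\]
Cauchy's estimate on discs of radius $t/2$ gives the assertions for $t\geq0$, and $t\leq0$ is symmetric.

\begin{lemma}\label{converse}
A real-analytic metric $g$ near $0\in\bR^n$ is the time-zero slice of a Ricci flow defined near $(0,0)\in\bR\times\bR^n$.
\end{lemma}
\begin{proof}
It suffices to solve $\partial_tU=\mathcal R(U)$ with $U(0,\cdot)=g$. By Lemma~\ref{majorant} with $\mathcal D=\partial_t$, the formal solution $U^*$ is $C$-bounded. Write $x=(\bar x,x^n)$. We apply the Borel--Ritt theorem in the space of bounded holomorphic functions of $\bar x$ on a small polydisc which are real at real points. This gives $F_0(t,\bar x)$ and $F_1(t,\bar x)$ whose Taylor series are $U^*|_{x^n=0}$ and $\partial_nU^*|_{x^n=0}$. The Taylor series of $U^0=F_0+x^nF_1$ at $(t_0,0)$ is $C_0$-bounded, uniformly in $t_0$.

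Since $g^{nn}>0$, we can rewrite the equation as $\partial_n^2U=G(JU)$, with $G$ holomorphic near $JU^0(0)$. Solve it recursively in powers of $x^n$, with Cauchy data $(F_0,F_1)$. For small $|t|$ this gives a series $U=\sum_\alpha U_\alpha(t)x^\alpha$ with smooth coefficients. Lemma~\ref{majorant} with $\mathcal D=\partial_n^2$, applied at each $(t_0,0)$, gives
\[
|\partial_t^kU_\alpha(t_0)|\leq C_1^{1+k+|\alpha|}(2k)!,
\]
uniformly for small $|t_0|$. Hence the series converges with all derivatives on a fixed neighborhood of the origin. Its sum is real-analytic in $x$, and solves the equation. By the uniqueness in Lemma~\ref{majorant}, its Taylor series at the origin is $U^*$. Therefore the real-analytic tensors $U(0,\cdot)$ and $g$ agree.
\end{proof}

\subsection{Necessity of real-analyticity}
Call a smooth tensor \emph{exponentially small} in $u$ if, for a fixed $c>0$, each of its derivatives of order $\geq0$ is $O(e^{-c/|u|})$. We first show that a local backward half-space is straight up to such an error. For a similar estimate for the heat operator, see \cite{ESS}.

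\begin{lemma}\label{decay}
In an exact backward half-space with $\lambda=0$, the coefficients $a$ and $b$ of \eqref{gauss} are exponentially small near each $p\in M$.
\end{lemma}
\begin{proof}
We work on $B\times[0,\epsilon]$, for a small ball $B$ about $p$, with the measure $\mathrm{dvol}_g\,du$. Gradients are taken with respect to $g_u$. Let $\chi\in C_c^\infty(B;[0,1])$ equal $1$ near $p$. For $0<\delta<\epsilon<\frac12$ and $0<c<1$, put
\[
s=u+\delta,\qquad\Phi=\frac{c\chi^2}s-\log s,\qquad\mu=s^{1/2}e^{2\Phi},
\]
\[
V=|\nabla\Phi|^2-\Phi'=\frac{c\chi^2(1+4c|\nabla\chi|^2)}{s^2}+\frac1s .
\]
The constants $C$ below are independent of $c$, $\delta$ and $\epsilon$.

Let $h$ vanish near $\partial B$ and at $u=0,\epsilon$. Set $z=e^\Phi h$ and $\mathcal J=\iint s^{-1/2}(|\nabla z|^2+V|z|^2)$. We have
\begin{equation}\label{conj}
e^\Phi(h'+Lh)+(L\Phi)z=(Lz+Vz)+(z'-2\nabla_{\nabla\Phi}z).
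\end{equation}
Integrating by parts in $u$ gives
\[
2\iint s^{1/2}(Lz+Vz)\cdot z'=\iint\big[(s^{1/2}g_u^{-1})'(dz,dz)-(s^{1/2}V)'|z|^2\big]\geq(\tfrac12-C\epsilon)\mathcal J .
\]
Note that $|\nabla\Phi|+|\nabla^2\Phi|\leq Cc/s$ and $|\nabla\Phi||\nabla V|\leq Cc^2\chi^2/s^3\leq CcV/s$. Integrating by parts on $B$ therefore gives
\[
\Big|\iint s^{1/2}(Lz+Vz)\cdot\nabla_{\nabla\Phi}z\Big|\leq Cc\mathcal J .
\]
Also $\iint s^{1/2}|(L\Phi)z|^2\leq Cc^2\mathcal J$, since $V\geq1/s$. Square \eqref{conj}, multiply by $s^{1/2}$, integrate, and keep only the cross term on the right. For small $c$ and $\epsilon$ we obtain $\mathcal J\leq C\iint\mu|h'+Lh|^2$. As $V\geq1+|\nabla\Phi|^2$, this yields
\begin{equation}\label{carleman}
\iint\frac\mu s(|h|^2+|dh|^2)\leq C\iint\mu|h'+Lh|^2 .
\end{equation}
Moreover $-\mu'\geq\frac32\mu/s$. If $y$ vanishes at $u=0,\epsilon$, then $\frac32\iint(\mu/s)|y|^2\leq2\iint\mu\langle y,y'\rangle$, and hence
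\begin{equation}\label{ode}
\iint\frac\mu s|y|^2\leq C\iint\mu|y'|^2 .
\end{equation}

Apply \eqref{carleman} and \eqref{ode} to $(h,y)=(\eta f,\eta q)$, where the cutoff $\eta(x,u)$ equals $1$ near $\operatorname{supp}\chi\times[0,\epsilon/2]$, and use \eqref{ineq}. Since $s\leq2\epsilon$, the terms without derivatives of $\eta$ are absorbed on the left when $\epsilon$ is small. Fix such an $\epsilon$. The remaining terms are supported where $u\geq\epsilon/2$ or $\chi=0$. They are bounded independently of $\delta$, because $\mu=s^{-3/2}$ where $\chi=0$, and $f,df,q=O(u)$. Letting $\delta\to0$, we find that $e^{c/u}q$ is square integrable on $\{\chi=1\}\times[0,\epsilon/2]$.

Thus, for $(x,u)$ near $(p,0)$, the $L^2$ norm of $q$ on the ball of radius $u/2$ about $(x,u)$ is $O(e^{-2c/(3u)})$. Interpolating with the bounds on high derivatives of $q$ shows that each derivative of $q$ is $O(e^{-c/(2u)})$.
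\end{proof}

Next we show that Bando's theorem tolerates an exponentially small error. We replace the error by a real-analytic one, using a feedback on low frequencies in the spirit of \cite{LeR,AOT}. We then apply the parameter trick of \cite{An,EPS}.

\begin{lemma}\label{approx}
Let $g(t)$, $-\delta\leq t\leq0$, be a smooth family of metrics near $p$ such that $\partial_tg+2\Ric$ is exponentially small in $t$. Then $g(0)$ is real-analytic in some chart about $p$.
\end{lemma}
\begin{proof}
Extend $g(t)$ to a compact manifold, and solve $\partial_ty^i=\Delta_{g(t)}y^i$ from a small negative time, with initial values that are coordinates near $p$. The $y^i$ remain coordinates near $p$ up to $t=0$. Write $g(t)$ in these coordinates, and extend it to a smooth family of metrics $U(t)$ on a torus $\mathbb T^n$. After decreasing $\delta$, we have
\[
\partial_tU=\mathcal R(U)+E_0+E_1\qquad\text{on }\mathbb T^n\times[-\delta,0].
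\]
Here every derivative of $E_0$ is $O(e^{-c/|t|})$, and $E_1$ is smooth and vanishes on a fixed ball $B$ about $p$.

Fix an integer $m>n/2+8$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $H^m(\mathbb T^n)$. By \eqref{deturck}, integration by parts and the Moser inequalities, there are $\nu,\epsilon_0,C>0$ such that
\[
\langle\mathcal R(U)-\mathcal R(U-Z),Z\rangle\leq-\nu\|\partial Z\|^2+C\|Z\|^2\qquad\text{whenever }\|Z\|\leq\epsilon_0 .
\]
These constants remain valid if $\delta$ is decreased. Put $\kappa=(c/\nu)^{1/2}$ and $\Lambda=\kappa/|t|$. Let $\Pi$ be the Fourier multiplier with symbol $\psi(|\xi|/\Lambda)$, where $\psi\geq0$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. For $t<0$, consider the parabolic system
\begin{equation}\label{feedback}
\partial_tZ=\mathcal R(U)-\mathcal R(U-Z)+E_0-\nu\Lambda^2\Pi Z,\qquad Z(-\delta)=0 .
\end{equation}
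Its smooth solution continues as long as $\|Z\|<\epsilon_0$. Since $|\xi|^2+\Lambda^2\psi(|\xi|/\Lambda)\geq\Lambda^2$,
\[
\frac d{dt}\|Z\|\leq\Big(C-\frac c{t^2}\Big)\|Z\|+Ce^{-c/|t|}.
\]
Hence $\|Z\|\leq C'\delta e^{-c/|t|}$, and for small $\delta$ the solution exists on $[-\delta,0)$. By \eqref{feedback}, the derivatives of $Z$ in $(x,t)$ of order at most $4$ are $O(|t|^{-N}e^{-c/|t|})$ for some $N$.

It follows that $W=U-Z$ is $C^4$ on $\mathbb T^n\times[-\delta,0]$, that $W(0)=U(0)$, and that
\[
\partial_tW=\mathcal R(W)+E_1+E_2,\qquad E_2:=\nu\Lambda^2\Pi Z .
\]
Now $E_2(t)$ is a trigonometric polynomial with frequencies at most $2\kappa/|t|$. Therefore $E_2$ and $\partial_tE_2$ extend holomorphically to $\{|\operatorname{Im}x|<c/(4\kappa)\}$, with bounds independent of $t$.

Let $\chi\in C_c^\infty(B)$ with $\chi(p)=1$. For small $\zeta\in\bR^n$ set
\[
W_\zeta(x,t)=W\big(x+(t+\delta)\chi(x)\zeta,\,t\big).
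\]
This substitution leaves $E_1$ and the initial value unchanged. It turns $E_2$ into a function that depends real-analytically on $\zeta$ in $C^{\alpha,\alpha/2}$, where $0<\alpha<1$. By the chain rule, $W_\zeta$ solves an equation $\mathcal N(\zeta,W_\zeta)=0$, where $\mathcal N$ is a real-analytic map from an open subset of $\bR^n\times C^{2+\alpha,1+\alpha/2}$ to $C^{\alpha,\alpha/2}$. Its derivative in the second variable at $(0,W)$ is a linear parabolic operator with principal part $\partial_t-W^{ab}\partial_a\partial_b$. By Schauder theory, this is an isomorphism on functions with zero initial value. Since $\zeta\mapsto W_\zeta$ is continuous, the implicit function theorem shows that it is real-analytic. In particular, $W_\zeta(p,0)=U(p+\delta\zeta,0)$ is real-analytic in $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Lemmas~\ref{converse} and~\ref{bijection} give (iii)$\Rightarrow$(iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Assume (ii). If $\lambda\neq0$, then the half-space is the lift of a Ricci flow by Lemmas~\ref{homog} and~\ref{bijection}, and Lemma~\ref{approx} gives (iii). If $\lambda=0$, then $\cg-2\,du\,dv-g_u$ is exponentially small by Lemma~\ref{decay}. By \eqref{Pij}, so is $g_u'-2\Ric_{g_u}-2\nabla^2\phi_u$. Pull back by the flow of $-\nabla\phi_u$, put $t=-u$, and apply Lemma~\ref{approx}.
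\end{proof}

\section{An example}\label{sec:example}
In this section, we construct an exact ambient space that is not straight. It is a self-similar perturbation of the flat one, in a weighted harmonic gauge.

\begin{proof}[Proof of Theorem~\ref{straight}(ii)]
It suffices to work over the interval $x>1$, and then take the product with $\bR^{n-1}$. Put $t=-u$ and $\cphi=-v$. We look for $\cg=2\,du\,dv+dx^2+h$, with $h$ independent of $v$. Define a vector field $W$ by $W^I=\cL x^I-\delta^I_u$, where $(x^I)=(v,x,u)$. Thus $W=-\Gamma-\cn\cphi-\partial_u$. We solve the reduced equation
\begin{equation}\label{reduced}
\cP+\tfrac12L_W\cg=0,\qquad\text{that is,}\qquad\partial_t\cg=\mathcal R(\cg).
\end{equation}
We have $\cF=-\cL v=W\cphi$. So it is enough to solve \eqref{reduced} with $W=0$. Substituting these expressions for $\cP$ and $\cF$ into \eqref{bianchi} shows that any solution of \eqref{reduced} satisfies
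\begin{equation}\label{gauge}
\cL W+\cP(W)=0 .
\end{equation}

At $h=0$, the linearization of \eqref{reduced} is $\partial_th=\partial_x^2h$. The linearization of $-W_I$ is
\begin{equation}\label{lingauge}
\partial_xh_{Ix}+\partial_uh_{Iv}-\tfrac12\partial_I\tr h+h_{Iu}.
\end{equation}
For $t>0$, let
\begin{gather*}
\theta=\int_0^\infty y^2(4\pi t)^{-1/2}e^{-(x+y)^2/4t}\,dy,\\
h^1=\theta\,dv^2+2\theta_x\,dv\,dx+2\theta_{xx}\,dx^2-\theta_{xxxx}\,du^2 .
\end{gather*}
Since $\partial_u\theta=-\theta_{xx}$, the tensor $h^1$ solves the linearized equation and makes \eqref{lingauge} vanish. At $t=1$ and for large $x$, we have $\theta\geq cx^{-3}e^{-x^2/4}$, and each derivative of $\theta$ is $O(x^me^{-x^2/4})$. Here and below, $m$ denotes various constants.

Equation \eqref{reduced} is invariant under $\cg\mapsto r^{-2}\sigma_r^*\cg$, where $\sigma_r(v,x,u)=(v,rx,r^2u)$. The invariant tensors, which include $h^1$, have the form $h_{IJ}=t^{d_{IJ}}H_{IJ}(x/\sqrt t)$ for fixed exponents $d_{IJ}$. For these it suffices to solve the equation at $t=1$, where $\partial_t$ acts as $d_{IJ}-\frac x2\partial_x$. The coefficient of $\partial_x^2H$ is the scalar $1+O(x^2|H|)$. Hence, for $x$ large and $|Y|\leq x^{-m}$, the equation is a system for $Y=(H,\partial_xH)$ of the form
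\[
\partial_xY=B(x)Y+N(x,Y),
\]
where $\|B\|\leq x/2+C$, $N(x,0)=0$ and $|\partial_YN|\leq x^m|Y|$. The propagator $\Psi$ of $B$ satisfies $\|\Psi(x,y)\|\leq e^{(y^2-x^2)/4+C(y-x)}$ for $y\geq x$.

Let $Y^1$ be the solution of the linear system given by $h^1$. For large $x_0$, these bounds show that
\[
Z\mapsto-\int_x^\infty\Psi(x,y)\,N\big(y,Y^1(y)+Z(y)\big)\,dy
\]
is a contraction of the unit ball for the norm $\sup_{x\geq x_0}e^{x^2/3}|Z(x)|$. Its fixed point $Z$ gives a solution $Y=Y^1+Z$.

Because $h^1$ makes \eqref{lingauge} vanish, $W$ and $\partial_xW$ are $O(x^me^{-x^2/3})$ at $t=1$. The components of $W$ are also homogeneous under $\sigma_r$. So \eqref{gauge} is a linear homogeneous system for $(W,\partial_xW)$, whose matrix has norm at most $x/2+C$. A nonzero solution of such a system has norm at least $ce^{-x^2/4-Cx}$. Therefore $W=0$, and $\cP$ and $\cF$ vanish on $\{x>x_0\sqrt t\}$.

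Differentiating the system shows that every derivative of $H$ is $O(x^me^{-x^2/4})$. Thus $h$ extends smoothly by zero to $u\geq0$. We obtain an exact two-sided ambient space on $\{x>1,\ u>-x_0^{-2}\}$. Finally, $H_{vv}=\theta(\cdot,1)+O(e^{-x^2/3})$ is positive for large $x$. After increasing $x_0$, we have $\cg(K,K)=h_{vv}>0$ for all $u<0$.
\end{proof}

\end{document}
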